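\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\EE}{\mathcal E}\newcommand{\MM}{\mathcal M}\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}\newcommand{\FF}{\mathcal F}\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Ell}{\mathcal Ell}\newcommand{\Zun}{\mathcal Z^{\mathrm{un}}}
\newcommand{\TMF}{\mathrm{TMF}}\newcommand{\Mod}{\mathrm{Mod}}\newcommand{\gMod}{\mathrm{grMod}}
\newcommand{\Cob}{\mathrm{Cob}}\newcommand{\Bil}{\mathrm{Bil}}\newcommand{\id}{\mathrm{id}}

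\begin{document}
\title[A TQFT over topological modular forms]{A (3+1)-dimensional TQFT over topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gukov, Krushkal, Meier and Pei attached $\TMF$-modules to closed $3$-manifolds and maps to cobordisms made of $2$-handles, and conjectured that these give rise to a TQFT. We extend their invariants to all oriented cobordisms and prove the gluing law. After tensoring with a fixed module of rank two, they form a symmetric monoidal functor on the whole cobordism category, with maps defined up to sign. We show that neither the extra factor nor the sign can be removed. Along the way we prove their conjectures on the coherence of derived Looijenga line bundles and on the theta function of a unimodular lattice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

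Compactifying a six-dimensional superconformal field theory on a $4$-manifold should produce a homotopy class of the ring spectrum $\TMF$ of topological modular forms, and these classes should obey cutting and gluing laws \cite{GPPV}. Gukov, Krushkal, Meier and Pei \cite{GKMP} gave a mathematical form to the simplest case. They attach a $\TMF$-module $L_b$ to every integral symmetric bilinear form $b$, and a class $\mathfrak d_b\in\pi_*\TMF$, defined up to sign, to every unimodular one.

Their main result \cite[Construction A]{GKMP} applies this to intersection forms. A connected closed $3$-manifold $M$ is sent to
\[\ZZ(M)=L_{b(V)}[3b^+(V)-2b^-(V)],\]
where $V$ is simply connected and $\partial V=M$. A cobordism made of $2$-handles is sent to a map, and a closed simply connected $4$-manifold $X$ to $\mathfrak d_{-b(X)}$. The module is shown to be independent of $V$ only up to an unspecified equivalence, and the maps depend a priori on $V$. The authors conjecture that these invariants give rise to a TQFT, and leave open which of the Atiyah--Segal axioms hold \cite[Conjecture 7.13]{GKMP}. In this paper we construct the TQFT and determine which axioms hold.

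\subsection{Manifold invariants}
All manifolds are smooth, compact and oriented, and connected ones are nonempty. Let $\Cob$ be the $(3+1)$-dimensional cobordism category, and $\Cob^c$ its subcategory of connected $3$-manifolds and connected cobordisms. Let $\Mod$ be the homotopy category of $\TMF$-modules. A map $P[k]\to Q$ is a map $P\to Q$ of \emph{degree} $k$. We write $\gMod$ for the category of $\TMF$-modules and maps of any degree, and $\gMod/\pm$ for its quotient by $f\sim-f$. The quotient is symmetric monoidal under $\otimes=\otimes_{\TMF}$.

The \emph{gluing graph} of a composite $W'\circ W$ has a vertex for each component of $W$ and of $W'$, and an edge for each component of the $3$-manifold along which they are glued. We write $|H_1X|$ for the order of $H_1(X;\Z)$ if it is finite, and set $|H_1X|=0$ otherwise.

\begin{thmletter}\label{A}
The modules $\ZZ(M)$ are independent of the bounding $4$-manifold up to canonical isomorphism in $\gMod/\pm$. Every cobordism $W\colon M_0\to M_1$ induces a morphism $\ZZ(W)\colon\ZZ(M_0)\to\ZZ(M_1)$ in $\gMod/\pm$, with the following properties.
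\begin{enumerate}
\item Cylinders give identities and disjoint unions give tensor products. Moreover,
\[\ZZ(W'\circ W)=\begin{cases}\ZZ(W')\circ\ZZ(W)&\text{if the gluing graph is a forest,}\\0&\text{otherwise.}\end{cases}\]
In particular, $\ZZ$ is a functor on $\Cob^c$.
\item On $2$-handles and $1$-handles, $\ZZ$ agrees with \cite[Constructions 7.7 and 7.12]{GKMP}.
\item There is a perfect pairing $\ZZ(M)\otimes\ZZ(\overline M)\to\TMF$ of degree $b_1(M)$, under which turning a cobordism upside down dualizes its map.
\item For every closed connected $4$-manifold $X$,
\[\ZZ(X)=\pm|H_1X|\cdot\mathfrak d_{-b(X)}.\]
\end{enumerate}
\end{thmletter}

Property (1) says that $\ZZ$ is a half-projective TQFT in the sense of Kerler \cite{Ker}. The exception in the gluing law disappears for an unreduced version of the theory. Put $H=\TMF\oplus\TMF[-1]$ and $\kappa(M)=b_0(M)+b_1(M)$.

\begin{thmletter}\label{B}
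There is a symmetric monoidal functor $\Zun\colon\Cob\to\gMod/\pm$ whose restriction to $\Cob^c$ is $\ZZ\otimes H$. A cobordism $W\colon M_0\to M_1$ induces a map of degree
\[\tfrac12\bigl(\chi(W)+5\sigma(W)+\kappa(M_0)-\kappa(M_1)\bigr).\]
\end{thmletter}

Both the factor $H$ and the sign are necessary. The sign can be fixed by a decoration that plays the role of a homology orientation in monopole Floer homology \cite{KM}.

\begin{thmletter}\label{C}\
\begin{enumerate}
\item No symmetric monoidal functor $\Cob\to\gMod/\pm$ agrees with $\ZZ$ on connected $3$-manifolds and cobordisms made of $2$-handles.
\item The signs of the maps $\ZZ(W)$ cannot be chosen compatibly with composition, even for mapping cylinders and cobordisms made of $2$-handles.
\item The signs can be so chosen for diffeomorphisms of connected $3$-manifolds.
\item $\ZZ|_{\Cob^c}$ lifts to a functor with values in $\gMod$ on cobordisms equipped with a sign structure (Section~\ref{sec:signstr}).
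\end{enumerate}
\end{thmletter}

Thus \cite[Question 7.4]{GKMP} has a positive answer. So do Questions 7.6, 7.11 and 7.14 there if maps are taken up to sign, the last with the pairing of Theorem~\ref{A}(3). Without the sign, the answer to Question 7.11 is negative. All our statements concern homotopy categories; we do not construct a functor of $\infty$-categories.

\subsection{Invariants of bilinear forms}
The modules $L_b$ are defined through derived line bundles $\LL_b$ on $\EE_\Lambda=\EE\otimes\Lambda$, where $\EE$ is the universal oriented elliptic curve, $e$ its zero section, and $\Lambda$ the lattice carrying $b$. Gluing requires coherent equivalences between these bundles. Let $\Bil(\Lambda)$ be the group of integral symmetric bilinear forms on $\Lambda$. Let $\mathcal Pic(\Lambda)$ be the Picard groupoid of derived line bundles on $\EE_\Lambda$ and homotopy classes of equivalences. The following is \cite[Conjecture 4.6]{GKMP}.

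\begin{thmletter}\label{D}
There are symmetric monoidal functors $\Bil(\Lambda)\to\mathcal Pic(\Lambda)$, $b\mapsto\LL_b$, pseudonatural in $\Lambda$, with $\LL_{(1)}\simeq\OO_\EE(e)[-2]$. This system is unique up to isomorphism.
\end{thmletter}

We also identify the modular form underlying $\mathfrak d_b$. Recall that $w$ is characteristic if $b(w,m)\equiv b(m,m)\bmod 2$ for all $m$.

\begin{thmletter}\label{E}
Let $b$ be positive definite and unimodular of rank $d$, with characteristic vector $w$. The edge homomorphism sends $\mathfrak d_b\in\pi_{-2d}\TMF$ to
\[\pm\Delta^{-d/8}\sum_{m\in\Lambda}(-1)^{b(m,m)}q^{\frac12b(m+w/2,\,m+w/2)}.\]
\end{thmletter}

For even $b$ one may take $w=0$, and this is \cite[Conjecture 9.1]{GKMP}.

\subsection{Related work and methods}
R.~Li \cite{Li} describes the equivalence class of $\ZZ(M)$ from a normal form of the linking pairing. Y.~Li and Sun \cite{LS} prove $\ZZ(S^2\times S^2)=\eta$ and evaluate $\ZZ$ on closed simply connected spin manifolds, taking the bundles $\LL_b$ and their compatibilities as hypotheses. Neither paper constructs the functor.

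The existence of the $\LL_b$ up to equivalence is \cite[Theorem 4.5]{GKMP}. It is reduced there to a derived theorem of the cube, and a proof by equivariant elliptic cohomology is announced as forthcoming work of Meier. See also the equivariant sigma orientation of Lin and Yamashita \cite{LY}. We claim no priority for that statement, and include a proof so that our results are unconditional. Hui and Luecke \cite{HL} study higher commutativity of the individual bundles $\LL_b$. Our treatment of the relations among cubes follows the algebra of Ando, Hopkins and Strickland \cite{AHS}.

Defining cobordism maps through pairings with closed manifolds is familiar from \cite{BHMV}. What makes it work here is Proposition~\ref{reduction}, which describes how $L_b$ changes when one passes from a lattice to $N^\perp/N$ for an isotropic sublattice $N$. This one statement shows that the pairings are perfect and computes the effect of surgery on a circle.

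\subsection{Guide to the paper}
Section~\ref{sec:background} lists the facts about $\TMF$ that we use. Section~\ref{sec:Looijenga} proves Theorem~\ref{D}, and Section~\ref{sec:transfers} develops the algebra of isotropic vectors. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:manifolds}, Theorem~\ref{C} in Section~\ref{sec:signs}, and Theorem~\ref{E} in Section~\ref{sec:theta}.

\section{Background on topological modular forms}\label{sec:background}

Let $\MM$ be the spectral moduli stack of oriented elliptic curves \cite{Lur}. We write $\OO$ for spectral structure sheaves, so that $\Gamma(\OO_\MM)=\TMF$ and $\pi_{2k}\OO_\MM=\omega^k$. The projection and zero section of $\EE_\Lambda$ are denoted $p$ and $e$. A derived line bundle is a locally trivial $\OO$-module. On $\EE$, the sheaf $\OO(-e)$ is the fiber of $\OO\to e_*\OO_\MM$, and $\OO(e)$ is its dual. We use the following results.

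\begin{itemize}
\item[(T1)] Global sections give a symmetric monoidal equivalence from quasi-coherent $\OO_\MM$-modules to $\TMF$-modules \cite{MM}.
\item[(T2)] $\pi_0\TMF=\Z[j]$, whose units are $\pm1$. The groups $\pi_{-1},\pi_{-2},\pi_{-3}$ vanish, and $\pi_{-4}\TMF$ is torsion-free \cite[Chapter 13]{DFHH}.
\item[(T3)] $\Gamma(\OO(e))$ is free on the image of $1\in\pi_0\Gamma(\OO_\EE)$, and $\Gamma(\OO(-e))\simeq\TMF[1]$ \cite[Theorem 10.1 and its proof]{GM}.
\item[(T4)] The assignment $\mathbf BA\mapsto\EE_A=\mathrm{Hom}(\widehat A,\EE)$ is a functor on the orbit $\infty$-category of compact abelian Lie groups. It defines sheaves $\Ell_A(X)$ on $\EE_A$ for finite $A$-complexes $X$. Finite colimits in $X$ go to limits, and $\Ell_A(A/B)$ is the pushforward of $\OO_{\EE_B}$. The functor $\Ell_{U(1)}$ takes products to tensor products \cite[Theorem 8.1]{GM}.
\end{itemize}

Let $\xi\in\pi_1\Gamma(\OO_\EE)$ be the image of a generator of $\Gamma(\OO(-e))$. Then $e^*\xi=0$, and $\Gamma(\OO_\EE)$ is free on $1,\xi$. By (T1), base change and the projection formula, global sections take external tensor products over $\MM$ to tensor products. In particular, $\Gamma(\OO_{\EE^d})$ is free on the square-free monomials in $\xi_1,\dots,\xi_d$.

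\begin{lemma}\label{kunneth}
Let $\lambda$ be a character of a torus $T$ and $X$ a finite pointed $T$-complex. In reduced cohomology,
$\widetilde\Ell_T(X)\otimes\lambda^*\OO(-e)\simeq\widetilde\Ell_T(X\wedge S^\lambda)$
by the natural map. In particular, $e^*\OO(-e)\simeq\OO_\MM[-2]$.
\end{lemma}
\begin{proof}
By induction over cells, it suffices to show for closed $A\subset T$ that $\Ell_A(S(\lambda))$ is the pullback of $e_*\OO_\MM$, where $S(\lambda)$ is the unit circle. Factor $\lambda|_A$ as a surjection $A\to C$ with kernel $B$, followed by an inclusion $C\subset U(1)$. Base change along the inclusion is (T4) for the product $U(1)/C\times U(1)$. For the surjection, $S(\lambda)$ is a finite free $C$-complex, and base change holds for a free orbit because $\EE_B=\EE_A\times_{\EE_C}\MM$. The last claim is the case $T=1$.
\end{proof}

\section{Looijenga line bundles}\label{sec:Looijenga}

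Put $\LL=\OO(e)[-2]$, and fix a trivialization of $e^*\LL$. An element $\lambda\in\Lambda^\vee$ defines a map $\lambda\colon\EE_\Lambda\to\EE$ and a form $\lambda^2\in\Bil(\Lambda)$. Let $\{\lambda\}$ be the class of $\lambda^*\LL$ in the Picard group, written additively. Then $\{0\}=0$, and $\{-\lambda\}=\{\lambda\}$ because inversion preserves $e$.

\subsection{The theorem of the cube}

\begin{prop}\label{cube}
On $\EE^3$ we have
\[\{x+y+z\}+\{x\}+\{y\}+\{z\}=\{x+y\}+\{x+z\}+\{y+z\}.\]
\end{prop}
\begin{proof}
We show that $\{x\}+\{y\}-\{x+z\}-\{y+z\}$ is pulled back along $(x+y,z)\colon\EE^3\to\EE^2$. It is then unchanged by the substitution $(x,y)\mapsto(x+y,0)$, which is the assertion.

Work over an even periodic affine \'etale chart of $\MM$, with spectral curve $E$ and underlying curve $E_0$. Let $Y=\mathrm{Sym}^2E_0\times E_0$. The quotient map $\pi\colon E_0^3\to Y$ is finite flat of degree two. Addition on the first factor gives a $\mathbb P^1$-bundle $q\colon Y\to E_0^2$. We first lift $Y$ to a spectral scheme.

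Let $G=U(2)\times U(1)$, with diagonal torus $T$ and characters $x,y,z$. Every closed abelian $A\subset G$ is conjugate into $T$. This gives a map from the underlying scheme of $E_A$ to $Y$, which does not depend on the conjugation. For a $G$-space $X$ and an open set $U\subset Y$, define
\[\FF_X(U)=\lim_{G/A\to X}\Gamma(E_A|_U,\OO),\]
the limit being taken over orbits with abelian isotropy. For finite $X$ we have $\FF_{G/T\times X}=\pi_*\Ell_T(X)$. Since $(G/T)^A\ne\varnothing$ for abelian $A$, the realization of $(G/T)^{\bullet+1}$ has contractible $A$-fixed points. Hence
\begin{equation}\label{tot}\FF_X\simeq\mathrm{Tot}\,\FF_{(G/T)^{\bullet+1}\times X}.\end{equation}

Let $U=\mathrm{Spec}\,S$ be affine and $B^n=\FF_{(G/T)^{n+1}}(U)$. As a $T$-space, $G/T$ is $S^{x-y}$. By Lemma~\ref{kunneth}, $B^n$ is the $n$-th tensor power of $B^1$ over $B^0$. The cell structure of $S^{x-y}$ gives $B^1=B^0\times_CB^0$, where $C$ is the ring of functions on the divisor $x=y$ in $\pi^{-1}U$. Thus $B^1$ is even, and $\pi_0B^1$ consists of the pairs of functions that agree on this divisor. The two cofaces are $f\mapsto(f,f)$ and $f\mapsto(f,\bar f)$, where the bar exchanges $x$ and $y$.

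Locally, $\pi_0B^0$ has an $S$-basis $1,t$. The divisor is the fixed scheme of the involution, so its ideal is generated by $t-\bar t$. Therefore $(1,1)$ and $(t,\bar t)$ form a basis of $\pi_0B^1$ over $\pi_0B^0$. It follows that $\pi_0B^\bullet$ is the Amitsur complex of the faithfully flat map $S\to\pi_0B^0$.

For a complex representation $\rho$ of $G$, the reduced version of the cosimplicial object in \eqref{tot} for $X=S^\rho$ is a cartesian $B^\bullet$-module, locally free of rank one. This is again Lemma~\ref{kunneth}. By faithfully flat descent, the spectral sequences of these totalizations are concentrated on the zero line. So $(Y,\FF_{\mathrm{pt}})$ is an even periodic spectral scheme with underlying scheme $Y$, and $\widetilde\FF_{S^\rho}$ is a derived line bundle on it with pullback $\widetilde\Ell_T(S^\rho)$. The homomorphism $\det\times\id\colon G\to U(1)^2$ lifts $q$ to a spectral map with $q\pi=(x+y,z)$.

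Now let $\rho$ be the standard representation of $U(2)$, and put $\mathcal N=\widetilde\FF_{S^{\rho\otimes z}}\otimes\widetilde\FF_{S^\rho}^{-1}$. Then $\pi^*\mathcal N$ represents $\{x\}+\{y\}-\{x+z\}-\{y+z\}$, which has degree zero on the fibers of $q\pi$. So $\pi_0\mathcal N$ has degree zero on the fibers of the $\mathbb P^1$-bundle $q$. Consequently $q_*\mathcal N$ is a derived line bundle and $q^*q_*\mathcal N\to\mathcal N$ is an equivalence. All these constructions are natural in the chart and commute with \'etale base change, so they descend to $\MM$.
\end{proof}

\subsection{Coherence}
Following \cite{GKMP}, consider the natural map $\Z[\Lambda^\vee]\to\Bil(\Lambda)$, $[x]\mapsto x^2$. Let $K(\Lambda)$ be its kernel. In the group ring put
\[\langle x\rangle=[x]-[0],\qquad k(x)=[x]-[-x],\qquad s(x,y,z)=\langle x\rangle\langle y\rangle\langle z\rangle.\]

\begin{lemma}\label{presentation}
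The map $\Z[\Lambda^\vee]\to\Bil(\Lambda)$ is surjective. The abelian group $K(\Lambda)$ is generated by $[0]$, the $k(x)$ and the $s(x,y,z)$, subject only to these relations:
\begin{enumerate}
\item $s$ is symmetric and $s(0,y,z)=0$;
\item $k(x+y)-k(x)-k(y)=-s(x,y,-x-y)$;
\item $s(y,z,w)-s(x+y,z,w)+s(x,y+z,w)-s(x,y,w)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding shows that these elements lie in $K$ and satisfy the relations. The augmentation ideal $I$ is free abelian on the $\langle x\rangle$ with $x\neq0$. Relation (3) says that the operator $[y]$ can be moved from $\langle x\rangle$ to $\langle z\rangle$. Hence (1) and (3) present $\mathrm{Sym}^3_{\Z[\Lambda^\vee]}I$. For an ideal generated by a regular sequence, symmetric powers are ordinary powers \cite{Mic}. So (1) and (3) present $I^3$.

Let $x_i$ be a basis of $\Lambda^\vee$. Then $I/I^3$ is free on the $\langle x_i\rangle$ and the $\langle x_i\rangle\langle x_j\rangle$ with $i\le j$. These map to $x_i^2$ and $x_i\otimes x_j+x_j\otimes x_i$. This proves surjectivity, and shows that $(K\cap I)/I^3$ is free on the elements $2\langle x_i\rangle-\langle x_i\rangle^2\equiv k(x_i)$. So $k$ identifies this quotient with $\Lambda^\vee$, which is the group presented by (2) modulo the $s(x,y,z)$. Finally, $K=\Z[0]\oplus(K\cap I)$.
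\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
We work with \emph{rigidified} line bundles, that is, line bundles with a homotopy class of trivializations along $e$. Any equivalence between two of them preserves the rigidifications after multiplication by $\pm1$. The automorphism group of a rigidified bundle is
\[A(\Lambda)=\ker\bigl(e^*\colon\pi_0\Gamma(\OO_{\EE_\Lambda})^\times\to\{\pm1\}\bigr).\]
By (T2), $A(\Lambda)=0$ in rank at most three. In rank four, the kernel of $e^*$ on $\pi_0$ is the torsion-free ideal $J=\pi_{-4}\TMF\cdot\xi_1\xi_2\xi_3\xi_4$. Since $2\xi_1^2=0$, we have $J^2=0$. Hence $A(\Z^4)\cong J$ is torsion-free, and even permutations of the coordinates act trivially on it.

The symmetry of $\LL\otimes\LL$ is the identity because $A(\Z)=0$. So the bundles $\lambda^*\LL$ generate a strictly commutative Picard groupoid. A family of objects in such a groupoid extends to a symmetric monoidal functor on the free abelian group, uniquely up to unique isomorphism \cite[1.4.3]{Del}. We obtain functors $r\mapsto\LL(r)$ on $\Z[\Lambda^\vee]$, pseudonatural in $\Lambda$, with $\LL([\lambda])=\lambda^*\LL$.

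Let $\widetilde K(\Lambda)$ be the abelian group of pairs $(r,t)$, where $r\in K(\Lambda)$ and $t$ is a rigidified trivialization of $\LL(r)$. Proposition~\ref{cube} and Lemma~\ref{presentation} give a natural exact sequence
\[0\to A\to\widetilde K\to K\to0.\]
We claim that it has a unique natural splitting. Each generator of $K$ is pulled back from a universal one in rank at most three, where $\widetilde K=K$. So the generators have unique natural lifts. These satisfy (1) and (2), which involve at most three variables. The lift of the left side of (3) is an element $\delta(x,y,z,w)\in A$. Symmetry of the lifts of $s$ gives, by cancellation of terms,
\[\delta(x,y,z,w)+\delta(y,z,x,w)+\delta(z,x,y,w)=0.\]
In the universal case $\Lambda=\Z^4$, the three terms differ by even permutations of the coordinates. Thus $3\delta=0$, and so $\delta=0$. This proves the claim.

If $r$ and $r'$ both lift $b$, the splitting at $r-r'$ gives an equivalence $\LL(r)\simeq\LL(r')$. These equivalences are transitive and compatible with sums and pullbacks, so they define $\LL_b$. Conversely, any system as in the theorem is rigidified by pullback along $0\to\Lambda$. Its composite with $\Z[\Lambda^\vee]\to\Bil(\Lambda)$ is isomorphic to $\LL(-)$, so it arises from a natural splitting. This gives uniqueness.
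\end{proof}

\subsection{The associated modules}
A \emph{morphism of forms} is a homomorphism of lattices that preserves the forms; it need not be injective. As in \cite{GKMP}, put $L^b=\Gamma(\LL_b)$ and $L_b=(L^{-b})^\vee$. These modules are dualizable by (T1). Indeed, on each affine chart $p_*\LL_b$ has finitely generated homotopy groups over a regular ring of finite dimension, so it is perfect.

By Theorem~\ref{D} and the K\"unneth formula, $b\mapsto L_b$ is a covariant symmetric monoidal functor from forms under $\oplus$ to $\Mod$. The map $f_*$ induced by a morphism $f$ is the \emph{transfer}; it is dual to restriction of sections. Let $t_b\in\pi_0L_b$ be the image of $1$ under the transfer from the lattice of rank zero.

Put $n(b)=3b^+-2b^-$. By (T3), $L_{(1)}\simeq\TMF[-3]$ and $L_{(-1)}\simeq\TMF[2]$. If $u$ is unimodular, then $u\oplus(1)\oplus(-1)$ is diagonalizable \cite[Chapter V]{Ser}. Cancelling invertible modules, as in \cite{LS}, gives an equivalence
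\[\alpha_u\colon L_u\to\TMF\]
of degree $n(u)$. It is unique up to sign by (T2). Hence, up to sign, it is multiplicative and invariant under isometries. By definition, $\mathfrak d_{-u}=\alpha_u(t_u)$.

\subsection{The complex picture}\label{sec:complex}
Let $E_\tau=\C/(\Z\tau+\Z)$, $q=e^{2\pi i\tau}$ and $u=e^{2\pi iz}$, and trivialize $\omega$ by $du/u$. Set
\[\varphi(\tau,z)=(u^{1/2}-u^{-1/2})\prod_{k\ge1}\frac{(1-q^ku)(1-q^ku^{-1})}{(1-q^k)^2}.\]
Identify $\pi_0\LL$ with the classical bundle $\OO(e)\otimes\omega$, choosing the sign so that the rigidification is the residue. Write $b=\sum n_i\lambda_i^2$ with all $\lambda_i\ne0$. Multiplication by $\prod\varphi(\tau,\lambda_iz)^{n_i}$ identifies the sections of $\pi_0\LL_b$ on $E_\tau\otimes\Lambda$ with the entire functions on $\Lambda\otimes\C$ such that
\begin{equation}\label{quasi}
F(z+m\tau+m')=(-1)^{b(m,m)+b(m',m')}e^{-\pi i\tau b(m,m)-2\pi ib(m,z)}F(z)
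\end{equation}
for $m,m'\in\Lambda$.\footnote{For even $b$ this agrees with \cite[Definition 4.1]{GKMP}. For odd $b$ the signs are needed.} The rigidification is evaluation at $0$. Rigidified isomorphisms on an abelian variety are unique, so morphisms of forms act by precomposition.

Suppose that $b$ is positive definite. Some positive multiple of $b$ is a sum of squares of linear forms that span $\Lambda^\vee$ rationally, so $\pi_0\LL_b$ is ample on all fibers of $p$. Its higher direct images therefore vanish \cite[\S16]{Mum}. Hence $\pi_0p_*\LL_b=p_*\pi_0\LL_b$ is a vector bundle whose formation commutes with base change. Comparing Fourier coefficients in \eqref{quasi} shows that its fiber at $E_\tau$ has the basis
\begin{equation}\label{thetabasis}
\theta_{b,v}(\tau,z)=\sum_{m\in\Lambda}(-1)^{b(m,m)}q^{\frac12b(v+m,v+m)}e^{2\pi ib(v+m,z)}.
\end{equation}
Here $v$ runs through representatives modulo $\Lambda$ of the rational vectors satisfying $2b(v,m)\equiv b(m,m)\bmod2$ for all $m\in\Lambda$.

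\section{Transfers and duality}\label{sec:transfers}

\subsection{The zero form of rank one}
The module $L_{(0)}$ has a basis $\iota\in\pi_0$, $\zeta\in\pi_{-1}$ dual to $1,\xi$, and $\iota=t_{(0)}$. Addition $(0)\oplus(0)\to(0)$ makes it a ring with unit $\iota$. The morphism to the lattice of rank zero induces $\varepsilon\colon L_{(0)}\to\TMF$, with $\varepsilon(\iota)=1$ and $\varepsilon(\zeta)=0$.

\begin{lemma}\label{integral}
Multiplication by $\zeta$ on $L_{(0)}$ equals $\zeta\circ\varepsilon$. For $k\ge0$, the morphism $k\colon(0)\to(0)$ satisfies $k_*\zeta=k\zeta$.
\end{lemma}
\begin{proof}
By (T2), $\pi_{-2}L_{(0)}=0$, so $\zeta^2=0$. This proves the first claim on a basis. By (T2) and the two counit identities, the diagonal sends $\zeta$ to $\zeta\otimes\iota+\iota\otimes\zeta+c\,\zeta\otimes\zeta$ for some $c\in\pi_1\TMF$. Hence $(k+1)_*\zeta=k_*\zeta+\zeta$. Also $0_*\zeta=\varepsilon(\zeta)\iota=0$.
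\end{proof}

\subsection{Isotropic sublattices}
From here to the end of Section~\ref{sec:manifolds}, equalities of maps hold in $\gMod/\pm$.

\begin{prop}\label{reduction}
Let $s_1,\dots,s_d$ span a sublattice $N$ of $(\Lambda,c)$ on which $c$ vanishes. Suppose that $v\mapsto(c(v,s_i))_i$ maps $\Lambda$ onto $\Z^d$. Then there is an equivalence $\Sigma\colon L_{N^\perp/N}\to L_c$ of degree $-d$ with the following property. For every morphism $f\colon a\to c$ with image in $N^\perp$,
\[(f,s_1,\dots,s_d)_*\circ(\id\otimes\zeta^{\otimes d})=\Sigma\circ\bar f_*.\]
Here $(f,s_1,\dots,s_d)\colon a\oplus(0)^d\to c$, and $\bar f\colon a\to N^\perp/N$ is induced by $f$.
\end{prop}
\begin{proof}
Choose $t_i$ with $c(t_i,s_j)=\delta_{ij}$. After replacing $t_j$ by $t_j-\sum_{i<j}c(t_i,t_j)s_i$, the unimodular planes $h_i=\Z s_i+\Z t_i$ are pairwise orthogonal. Thus $c=c_0\oplus h_1\oplus\dots\oplus h_d$, with $N^\perp=c_0\oplus N$. The morphism in the statement factors as
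\[a\oplus N\to c_0\oplus N\oplus N\xrightarrow{\ +\ }c_0\oplus N\to c.\]
By Lemma~\ref{integral}, the left side equals $\bar f_*\otimes\bigotimes_i(s_i)_*\zeta$, where $s_i\colon(0)\to h_i$. So it suffices to show that $s_*\zeta$ is a generator of $L_h$ for a single plane $h=\Z s+\Z t$.

Suppose that $c(t,t)$ is odd. Changing $t$ by a multiple of $s$, we may assume that $c(t,t)=1$. In the basis $t,s-t$ we have $h=(1)\oplus(-1)$ and $s=(1,1)$. The dual of $s_*$ is then the product
\[\Gamma(\OO(-e))\otimes\Gamma(\OO(e))\to\Gamma(\OO_\EE).\]
By (T3) it sends a generator to $\pm\xi$. So $s_*\zeta$ is a generator.

Suppose that $c(t,t)$ is even. Consider $(1)\oplus h$, and let $v$ generate the first summand. The vector $t+v$ has odd square and pairs to $1$ with $s$. So the case already proved applies to $s$ and the inclusion $f\colon(1)\to(1)\oplus h$. As $\bar f$ is an isomorphism, $\id_{L_{(1)}}\otimes s_*\zeta$ is an equivalence. Now cancel the invertible module $L_{(1)}$.
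\end{proof}

\begin{prop}\label{perfect}
Let $(\Lambda,b)$ have rank $d$, let $(U,u)$ be unimodular of rank $2d$, and let $j\colon b\oplus(-b)\to u$ be a morphism. Suppose that some homomorphism $r\colon U\to\Lambda$ satisfies $rj(x,y)=x+y$. Then $\alpha_uj_*\colon L_b\otimes L_{-b}\to\TMF$ is a perfect pairing.
\end{prop}
\begin{proof}
In $u\oplus b$, put $f(x)=(j(x,0),0)$ and $N=\{(j(0,z),z):z\in\Lambda\}$. Then $N$ is isotropic and orthogonal to the image of $f$. Since $j(0,-)$ is split injective and $u$ is unimodular, $N$ satisfies the hypothesis of Proposition~\ref{reduction}. The map $(x,z)\mapsto(j(x,z),z)$ is split injective, as one sees by composing with $r\oplus\id$. Its image lies in $N^\perp$, which has rank $2d$, so it equals $N^\perp$. Hence $\bar f$ is an isomorphism.

Let $\delta$ be the image of $\zeta^{\otimes d}$ under the diagonal $(0)^d\to(-b)\oplus b$. Proposition~\ref{reduction} shows that
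\[L_b\xrightarrow{\id\otimes\delta}L_b\otimes L_{-b}\otimes L_b\xrightarrow{\alpha_uj_*\otimes\id}L_b\]
is an equivalence. So the adjoint $L_b\to L_{-b}^\vee$ of the pairing has a left inverse. Exchanging the two summands shows that its dual also has a left inverse. Thus the adjoint is an equivalence.
\end{proof}

The next lemma is needed only to control signs.

\begin{lemma}\label{nontorsion}
Let $f\colon a\to u$ be a morphism to a unimodular form. If the image of $f\otimes\Q$ contains its orthogonal complement, then $f_*$ has infinite order.
\end{lemma}
\begin{proof}
Let $\Lambda'$ be the image of $f$ and $N$ its orthogonal complement. Then $N$ is primitive and isotropic. Factor $f$ as $a\to\Lambda'\subset N^\perp\subset u$. The first morphism has a section. The third induces a split surjection by Proposition~\ref{reduction}. The second has finite index, so it induces a finite flat map $g\colon\EE_{\Lambda'}\to\EE_{N^\perp}$. For a line bundle $\mathcal K$, the composite of the unit and the trace, $\mathcal K\to g_*g^*\mathcal K\to\mathcal K$, is multiplication by $\deg g$ on homotopy sheaves. So restriction along $g$ is rationally split injective, and the transfer is rationally surjective. Hence $f_*$ is rationally surjective, and its target is rationally nonzero.
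\end{proof}

\section{Invariants of 3- and 4-manifolds}\label{sec:manifolds}

For a $4$-manifold $A$, let $b(A)$ be the intersection form on $H_2(A)/\text{torsion}$. Put $L(A)=L_{b(A)}$ and $n(A)=n(b(A))$. Codimension zero submanifolds $A_i\subset A$ with disjoint interiors give a transfer $\bigotimes L(A_i)\to L(A)$. For closed connected $X$, define
\[\textstyle\int_X=|H_1X|\cdot\alpha_{b(X)}\colon L(X)\to\TMF.\]
In the next two subsections, $M$ is a connected closed $3$-manifold, and $A,B$ are connected $4$-manifolds with $\partial A=M$ and $\partial B=\overline M$. Put
\[\beta_{A,B}\colon L(A)\otimes L(B)\to L(A\cup_MB)\xrightarrow{\ \int\ }\TMF.\]

\subsection{The state spaces}
A \emph{filling} of $M$ is a simply connected $4$-manifold with boundary identified with $M$. Fillings exist by the Lickorish--Wallace theorem.

\begin{prop}\label{fillings}
Let $V,V'$ be fillings of $M$ and $U$ a filling of $\overline M$. Then $\beta_{V,U}$ is perfect. There is a unique $\phi\colon L(V)\to L(V')$ such that $\beta_{V',B}\circ(\phi\otimes\id)=\beta_{V,B}$ for all $B$. It is an equivalence of degree $n(V)-n(V')$.
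\end{prop}
\begin{proof}
Two non-spin fillings with equal Euler characteristic and signature become diffeomorphic relative to $M$ after connected sum with copies of $S^2\times S^2$. This is \cite[Theorem 2]{Kre} for the normal $1$-type $BSO$. We can arrange these hypotheses by blowing up, and $(S^2\times S^2)\#\CP^2\cong2\CP^2\#\overline{\CP}^2$. So there is a diffeomorphism
\begin{equation}\label{stable}V\#P\cong V'\#P'\quad\text{relative to }M,\end{equation}
where $P$ and $P'$ are connected sums of copies of $\CP^2$ and $\overline{\CP}^2$. It induces $L(V)\otimes L(P)\simeq L(V')\otimes L(P')$. Cancelling $L(P)$ and $L(P')$ by means of $\alpha$ gives an equivalence $\phi$ of the stated degree. Extending \eqref{stable} by the identity of $B$ gives the required identity, because $\alpha$ is multiplicative and invariant under isometries.

The double $\overline U\cup_MU$ is simply connected. Its Euler characteristic shows that its second Betti number is $2b_2(U)$. Folding it onto $U$ provides the map $r$ of Proposition~\ref{perfect}. So $\beta_{\overline U,U}$ is perfect. Taking $V'=\overline U$ shows that $\beta_{V,U}$ is perfect. This in turn implies that $\phi$ is unique.
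\end{proof}

By uniqueness, the maps $\phi$ form a transitive system of degree zero equivalences between the modules $L(V)[n(V)]$. We use them to identify all these modules with $\ZZ(M)$. The pairings $\beta_{V,U}$ then define one perfect pairing
\[\langle-,-\rangle\colon\ZZ(M)\otimes\ZZ(\overline M)\to\TMF.\]
Taking $U=\overline V$, we find that its degree is $b_2(V)-b^+(V)-b^-(V)=b_1(M)$. For disconnected $3$-manifolds we take tensor products over the components.

\subsection{Surgery on circles}
We now remove the assumption of simple connectivity.

\begin{lemma}\label{surgery}
Let $B'$ be obtained by surgery on a framed circle $\gamma$ in the interior of $B$. There is a map $y\colon L(B)\to L(B')$ such that $\beta_{A,B}=\beta_{A,B'}\circ(\id\otimes y)$ for all $A$.
\end{lemma}
\begin{proof}
Let $B^\circ$ be the complement of an open tubular neighborhood of $\gamma$, and $s\in H_2(B^\circ)$ the class of the meridian sphere. It is orthogonal to all of $H_2(B^\circ)$. The morphism $b(B^\circ)\to b(B)$ is surjective by general position. Choose a linear section, which is automatically a morphism of forms. Let $g\colon b(B)\to b(B^\circ)\to b(B')$ be the resulting composite, and define
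\[y=(g,s)_*\circ(\id\otimes\zeta).\]

Let $X,X^\circ,X'$ be the unions of $A$ with $B,B^\circ,B'$. The section gives a morphism $f\colon b(A)\oplus b(B)\to b(X^\circ)\to b(X')$, and
\begin{equation}\label{surgeryeq}\beta_{A,B'}\circ(\id\otimes y)=\textstyle\int_{X'}\circ\,(f,s)_*\circ(\id\otimes\zeta).\end{equation}
We have $H_1(X^\circ)=H_1(X)$. The pairs $(X,X^\circ)$ and $(X',X^\circ)$ give exact sequences
\begin{gather*}
H_3(X)\xrightarrow{\ \cdot\gamma\ }\Z\xrightarrow{\ s\ }H_2(X^\circ)\to H_2(X)\to0,\\
0\to H_2(X^\circ)\to H_2(X')\xrightarrow{\ \cdot s\ }\Z\xrightarrow{\ \gamma\ }H_1(X)\to H_1(X')\to0.
\end{gather*}

Suppose that $\gamma$ has infinite order in $H_1(X)$. Then $|H_1X|=0$, so $\beta_{A,B}=0$. By Poincar\'e duality and the first sequence, $s$ is torsion. So \eqref{surgeryeq} also vanishes, by Lemma~\ref{integral} with $k=0$.

Suppose that $\gamma$ has finite order $k\ge1$. Then $|H_1X|=k|H_1X'|$. By the second sequence and unimodularity, $s=ks_0$ in $b(X')$ with $s_0$ primitive, and $b(X^\circ)=s_0^\perp$. The first sequence then gives $b(X)=s_0^\perp/s_0$. Under this identification, $\bar f$ is induced by the inclusions of $A$ and $B$ in $X$. By Lemma~\ref{integral} and Proposition~\ref{reduction}, \eqref{surgeryeq} equals
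\[k\,|H_1X'|\cdot\alpha_{b(X')}\Sigma\bar f_*.\]
The equivalence $\alpha_{b(X')}\Sigma$ has degree $n(X')-1=n(X)$, so it equals $\alpha_{b(X)}$. Thus \eqref{surgeryeq} is $\beta_{A,B}$.
\end{proof}

\begin{prop}\label{gluing}
Define $z_A\colon L(A)\to\ZZ(M)$ and $z_B\colon L(B)\to\ZZ(\overline M)$ by $\langle z_A-,-\rangle=\beta_{A,U}$ and $\langle-,z_B-\rangle=\beta_{V,B}$, where $V$ and $U$ are fillings of $M$ and $\overline M$. Then
\[\beta_{A,B}=\langle z_A-,z_B-\rangle.\]
\end{prop}
\begin{proof}
The maps are independent of the fillings by Proposition~\ref{fillings}. Finitely many surgeries on circles turn $B$ into a filling $U$. By Lemma~\ref{surgery}, there is $y\colon L(B)\to L(U)$ with $\beta_{A',B}=\beta_{A',U}\circ(\id\otimes y)$ for all $A'$. Taking $A'=V$ shows that $y=z_B$. Taking $A'=A$ then gives the formula.
\end{proof}

\subsection{Cobordism maps}

\begin{construction}\label{maps}
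Let $W\colon M_0\to M_1$ be connected; its ends may be empty or disconnected. Cap off each boundary component with a filling to obtain a closed manifold $\widehat W$. Consider
\begin{equation}\label{amplitude}
L(W)\otimes\ZZ(M_0)\otimes\ZZ(\overline M_1)\to L(\widehat W)\xrightarrow{\ \int\ }\TMF.
\end{equation}
This is independent of the fillings by Proposition~\ref{fillings}, applied to one boundary component at a time. The perfect pairing turns it into a map
\[\ZZ^\sharp(W)\colon L(W)\otimes\ZZ(M_0)\to\ZZ(M_1).\]
Define $\ZZ(W)$ by inserting $t_{b(W)}$ in the first factor. For disconnected $W$, take the tensor product over its components.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion is Proposition~\ref{fillings}. Part (4) holds by construction. Part (3) holds because $W$ and its upside-down version have the same map \eqref{amplitude}.

For a cylinder, \eqref{amplitude} with $t_{b(W)}$ inserted is the pairing itself, so the cylinder induces the identity. Disjoint unions give tensor products by construction.

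Suppose that two distinct connected $4$-manifolds $W_1,W_2$ are glued along one boundary component $M$. Let $A$ and $B$ be obtained from them by capping off all other boundary components. Proposition~\ref{gluing} shows that the map \eqref{amplitude} for the union, restricted to $L(W_1)\otimes L(W_2)$, is the contraction along $M$ of the maps for $W_1$ and $W_2$. If the gluing graph of $W'\circ W$ is a forest, we can glue one edge at a time in this way. We obtain
\begin{equation}\label{sharp}
\ZZ^\sharp(W'\circ W)\big|_{L(W')\otimes L(W)}=\ZZ^\sharp(W')\circ\bigl(\id\otimes\ZZ^\sharp(W)\bigr).
\end{equation}
Transfers preserve the classes $t_b$, so $\ZZ(W'\circ W)=\ZZ(W')\circ\ZZ(W)$. If the graph has a cycle, some component of the capped-off composite contains a non-separating closed hypersurface. Its first homology is then infinite, and $\ZZ(W'\circ W)=0$. This proves (1).

For (2), let $W$ lie in $\Cob^c$, let $V$ fill $M_0$, and put $A=V\cup W$. Then $\ZZ(W)$ is the transfer $L(V)\to L(A)$ followed by $z_A$. If $A$ is simply connected, $z_A$ is the canonical identification. This recovers \cite[Construction 7.7]{GKMP}. If $W$ is a $1$-handle, then $A=V\natural(S^1\times D^3)$, and surgery on the core circle gives the filling $V\natural(D^2\times S^2)$. The proofs of Lemma~\ref{surgery} and Proposition~\ref{gluing} show that $\ZZ(W)=\id\otimes\zeta$. Since $\pm\zeta$ are the only generators of the $\pi_0\TMF$-module $\pi_{-1}L_{(0)}$, this is \cite[Construction 7.12]{GKMP}.
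\end{proof}

\begin{example}
The description in the last paragraph shows that the $3$-handle from $M\#(S^1\times S^2)$ to $M$ induces $\id\otimes\varepsilon$. A rational homology $4$-sphere $X$ has invariant $\pm|H_1X|\in\pi_0\TMF$.
\end{example}

\begin{example}
Gluing two copies of $D^2\times S^2$ gives $S^2\times S^2$, with invariant $\eta$ \cite{LS}. Inserting the Gluck twist gives $\CP^2\#\overline{\CP}^2$, whose invariant vanishes because $\ZZ(\overline{\CP}^2)\in\pi_{-1}\TMF=0$. So the Gluck twist acts nontrivially on $\ZZ(S^1\times S^2)$, although it acts trivially on homology. As a functor, $\ZZ$ therefore does not factor through the linking form.
\end{example}

\subsection{The unreduced theory}

\begin{proof}[Proof of Theorem~\ref{B}]
Give $H$ the basis $1,x$, with $x$ in degree $-1$, and the product with unit $1$ and $x^2=0$. Define a trace of degree one by $\mathrm{tr}(x)=1$ and $\mathrm{tr}(1)=\eta$. The trace pairing has matrix $\left(\begin{smallmatrix}\eta&1\\1&0\end{smallmatrix}\right)$, so it is perfect. Hence $H$ is a commutative Frobenius algebra in $\gMod/\pm$, and it defines a two-dimensional TQFT with values there.

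The handle element of this algebra lies in $\pi_{-1}H=\pi_0\TMF\cdot x$. Its trace is the value of the torus, which is the categorical dimension $1-1=0$ of $H$. So the handle element is zero, and every surface with a component of positive genus induces zero.

To a $4$-dimensional cobordism $W$, associate the surface with a genus zero component for each component of $W$ and a boundary circle for each component of $\partial W$. Let $H(W)$ be the map it induces. Define
\[\Zun(M)=\ZZ(M)\otimes H^{\otimes\pi_0M},\qquad\Zun(W)=\ZZ(W)\otimes H(W).\]
If the gluing graph of $W'\circ W$ is a forest, both tensor factors respect composition. Otherwise $\ZZ(W'\circ W)=0$ by Theorem~\ref{A}, and $H(W')\circ H(W)=0$ because the glued surface has positive genus. In that case $\Zun(W'\circ W)$ and $\Zun(W')\circ\Zun(W)$ both vanish. So $\Zun$ is a functor. By construction it is symmetric monoidal and restricts to $\ZZ\otimes H$ on $\Cob^c$.

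To find the degree we may assume that $W$ is connected and $b_1(\widehat W)=0$. Then $2n(\widehat W)=\chi(\widehat W)-2+5\sigma(\widehat W)$. A filling $V$ of a boundary component $M$ has $2n(V)=\chi(V)-1-b_1(M)+5\sigma(V)$. By additivity of $\chi$ and $\sigma$, the map \eqref{amplitude} has degree
\[\tfrac12\bigl(\chi(W)+5\sigma(W)+\kappa(M_0)+\kappa(M_1)\bigr)-1.\]
Dualizing the outgoing end subtracts $b_1(M_1)$, and $H(W)$ has degree $1-b_0(M_1)$. This gives the stated formula.
\end{proof}

For closed connected $X$ we get $\Zun(X)=\eta\,\ZZ(X)$. The class $\ZZ(X)$ itself is recovered by removing two balls from $X$.

\section{Obstructions and signs}\label{sec:signs}

\subsection{The extra factor is necessary}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
Let $F$ be such a functor. Let $h_1\colon S^3\to S^1\times S^2$ be the $1$-handle cobordism and $h_3$ its mirror image, a $3$-handle. The $2$-handle cancelling $h_1$ induces a map of degree $1$, and the $2$-handle cancelled by $h_3$ induces one of degree $0$. So $F(h_1)$ has degree $-1$ and $F(h_3)$ has degree $0$. Thus $F(h_3\circ h_1)\in\pi_{-1}\TMF=0$.

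Now $h_3\circ h_1$ is $S^1\times S^3$ with two balls removed, so $F(S^1\times S^3)=0$. But $F(S^1\times S^3)$ is the categorical dimension of $F(S^3)=\TMF$, which is $\pm1$.
\end{proof}

\subsection{The sign is necessary}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Let $V_1$ be the trace of $(-7)$-surgery on the left-handed trefoil. Let $V_2$ be the trace of surgery on the Hopf link with framings $-2$ and $-4$. Their intersection forms are $-c_1$ and $-c_2$, where
\[c_1=(7),\qquad c_2=\begin{pmatrix}2&1\\1&4\end{pmatrix}.\]
Up to orientation, both boundaries are the lens space $L(7,4)$; for $V_1$ see \cite{Mos}. The two linking forms are isomorphic, because $4$ is a square modulo $7$. They are not isomorphic to their negatives, because $-1$ is not a square. So the orientations agree. Call the common boundary $M$.

Both links are strongly invertible. Hence $V_i$ has an orientation-preserving diffeomorphism that acts by $-1$ on $H_2(V_i)$, and therefore on $H_1(M)=\Z/7$. The mapping class group of $L(p,q)$ has order two when $q^2\not\equiv\pm1\bmod p$ \cite{Bon}. So the two diffeomorphisms restrict to the same mapping class of $M$. Let $C$ be its mapping cylinder, and let $W_i\colon S^3\to M$ be $V_i$ with a ball removed. Then $C\circ W_i\cong W_i$.

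Suppose that $F$ is a choice of signs compatible with composition. Identify $\ZZ(M)$ with a shift of $L(V_i)$. Then $F(C)=\epsilon_i(-\id)_*$ for a sign $\epsilon_i$, and $F(W_i)=\pm t_{-c_i}$. Since $(-\id)_*$ fixes $t_{-c_i}$, we get $\epsilon_it_{-c_i}=t_{-c_i}$.

We now pass to the fiber at $E_\tau$, as in Section~\ref{sec:complex}. There $t_{-c_i}$ becomes evaluation at $z=0$ on the span of the functions \eqref{thetabasis} for $c_i$. The series $\theta_{c_1,1/14}(\tau,0)$ and $\theta_{c_2,0}(\tau,0)$ each have a unique term of lowest order, so they are not identically zero. Thus both classes $t_{-c_i}$ have infinite order, and $\epsilon_1=\epsilon_2=1$.

It follows that the involutions $(-\id)_*$ of $L(V_1)$ and $L(V_2)$ are conjugate by an equivalence of even degree. So they have the same trace on the fiber at $E_\tau$. But $\theta_{c_i,v}(\tau,-z)=\theta_{c_i,-v}(\tau,z)$, and exactly one of the seven classes $v$ is fixed by negation. For $c_1$ it is $v=\frac12$, and $\theta_{c_1,-1/2}=-\theta_{c_1,1/2}$. For $c_2$ it is $v=0$. The traces are $-1$ and $+1$, a contradiction.
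\end{proof}

A factorization as in \cite[Question 7.11]{GKMP} would also make these two involutions conjugate, so none exists.

\subsection{Diffeomorphisms}
We will twice use the following consequence of the Mayer--Vietoris sequence and Poincar\'e duality. Cut a closed $4$-manifold $X$ along a closed hypersurface $Y$, and let $R\subset H_2(X;\Q)$ be the image of $H_2(Y;\Q)$. Then $R$ is isotropic, and the second homology groups of the pieces span $R^\perp$.

\begin{proof}[Proof of Theorem~\ref{C}(3)]
An isometry $g$ of a unimodular form $u$ acts on $L_u$ by a sign $\psi(g)$. This sign is unchanged by stabilization. So $\psi$ is determined by a character of $\mathrm{colim}_k\,O((1)^k\oplus(-1)^k)$. The abelianization of this group is the first symmetric Grothendieck--Witt group of $\Z$, which is $(\Z/2)^3$ \cite[\S3.2]{CDH}.

The determinant and the spinor norm embed this abelianization in $\{\pm1\}\times\Q^\times/(\Q^\times)^2$, because reflections in vectors of square $1$, $-1$ and $2$ have independent images. So $\psi(g)$ is a fixed character evaluated on the determinant and spinor norm of $g$. Use this formula to define $\psi$ for isometries of any form, by passing to the nondegenerate quotient of its rationalization.

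It suffices to lift the action of the mapping class group of each connected $M$. Fix a filling $V$, and put $P_k=k\CP^2\#k\overline{\CP}^2$. By the proof of Proposition~\ref{fillings}, every mapping class $f$ extends over $V\#P_k$ for large $k$. Let $g$ be the isometry induced by an extension. Then $g_*=\rho(g)\otimes\id_{L(P_k)}$ for a unique automorphism $\rho(g)$ of $L(V)$, and $\rho(g)$ represents $\ZZ(f)$. We send $f$ to $\psi(g)\rho(g)$. This is multiplicative in $g$ and unchanged when $k$ increases. It remains to show that it is the identity when $f=\id$.

In that case, extend the diffeomorphism by the identity to $X=(V\#P_k)\cup_M\overline V$, and let $\hat g$ be the induced isometry. Naturality and perfectness of the pairing give $\rho(g)=\psi(\hat g)\cdot\id$. Let $R$ be the image of $H_2(M;\Q)$. The isometry $\hat g$ fixes $R$ pointwise. The space $R^\perp/R$ is the sum of the nondegenerate quotients for the two pieces, and $\hat g$ acts on it by $g\oplus\id$. After choosing a splitting, $\hat g$ is therefore the product of a stabilization of $g$ and a unipotent isometry. A unipotent rational isometry is a square. So $\psi(\hat g)=\psi(g)$, as required.
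\end{proof}

\subsection{Sign structures}\label{sec:signstr}
For each connected $M$, fix a filling $V_M$ and a sign for the pairing $\beta_{V_M,\overline V_M}$. For $W\colon M_0\to M_1$ in $\Cob^c$, put $\widehat W=V_{M_0}\cup W\cup\overline V_{M_1}$.

Call $W$ \emph{null} if $b_1(\widehat W)>0$. Then $\ZZ(W)=0$, and we give $W$ a single, trivial sign structure. Since $H^1(\widehat W)=\ker(H^1(W)\to H^1(\partial W))$, any composite with a null cobordism is null. If $W$ is not null, a \emph{sign structure} $o$ on $W$ is one of the two equivalences $L(\widehat W)\to\TMF$ of degree $n(\widehat W)$. Using it in Construction~\ref{maps} gives actual maps $\ZZ^\sharp(W,o)$ and $\ZZ(W,o)$.

\begin{proof}[Proof of Theorem~\ref{C}(4)]
Let $W_k\circ\dots\circ W_1$ be a composite that is not null. Cut its capped-off manifold into the $W_i$ and the two fillings. The homology of the pieces spans a subspace $R^\perp\supset R$. By Lemma~\ref{nontorsion}, the restriction of $\ZZ^\sharp(W_k\circ\dots\circ W_1)$ to $\bigotimes L(W_i)$ has infinite order.

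The case $k=2$ shows that, given $o$ and $o'$, exactly one sign structure $o'\circ o$ on $W'\circ W$ makes \eqref{sharp} hold with its sign. The case $k=3$ shows that this composition is associative, since both bracketings give the same restriction. The case $k=1$ shows that the sign structure on the cylinder with $\ZZ=\id$ is a unit. So the pairs $(W,o)$, up to diffeomorphism relative to the boundary, form a category. Inserting the classes $t_b$ in \eqref{sharp} shows that $\ZZ$ is a functor on it. For a null composite both sides vanish, and no sign is needed.
\end{proof}

\section{Relation to theta functions}\label{sec:theta}

Let $b$ be positive definite and unimodular of rank $d$, with characteristic vector $w$. The basis \eqref{thetabasis} consists of the single function $\theta_b=\theta_{b,w/2}$. By (T1), $p_*\LL_b\simeq\OO_\MM[-2d]$. A generator of $L^b$ therefore gives a nowhere vanishing section $g$ of the line bundle $p_*\pi_0\LL_b\otimes\omega^{-d}$. By naturality of the edge homomorphism, the image of $\mathfrak d_b$ is $\pm e^*g$. So Theorem~\ref{E} follows by setting $z=0$ in the next proposition. For even $b$, the proposition also proves the algebraicity statement \cite[Conjecture 9.2]{GKMP}.

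\begin{prop}
Under the identification of Section~\ref{sec:complex}, $g$ corresponds to $\pm\Delta^{-d/8}\theta_b$.
\end{prop}
\begin{proof}
Write $b=\sum n_i\lambda_i^2$. Then $g$ is given by a rational section $f$ of $\omega^{\sum n_i-d}$, and it corresponds to
\[G(\tau,z)=f(\tau,z)\prod_i\varphi(\tau,\lambda_iz)^{n_i}.\]
By base change, $g$ is a nonzero section over every elliptic curve over a field. Hence $G=c(\tau)\Delta^{-d/8}\theta_b$, where $c$ is holomorphic and nowhere zero on the upper half-plane.

\emph{The function $c$ is modular.} The function $\varphi$ is invariant under $\tau\mapsto\tau+1$, and $\varphi(-1/\tau,z/\tau)=\tau^{-1}e^{\pi iz^2/\tau}\varphi(\tau,z)$. So $G$ is invariant under $\tau\mapsto\tau+1$, and
\[G(-1/\tau,z/\tau)=\tau^{-d}e^{\pi ib(z,z)/\tau}G(\tau,z).\]
Since $b(w,w)\equiv d\bmod8$ \cite[Chapter V]{Ser}, the series $\Delta^{-d/8}\theta_b$ contains only integral powers of $q$. By Poisson summation it satisfies the displayed identity up to a constant factor. Thus $c(\tau+1)=c(\tau)$, and $c(-1/\tau)/c(\tau)$ is constant. Evaluating at $\tau=i$ shows that this constant is $1$.

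\emph{The function $c$ is constant.} Let $R\subset\Z((q))$ be the ring of series that converge for $0<|q|<1$. The Tate curve is defined over $R$ and specializes to the curves $E_\tau$. Its formal group has the coordinate $t=u-1$ over $R$, and $u^{1/2}\varphi$ is $t$ times a unit of $R[[t]]$. So multiplication by $u^{1/2}\varphi$ trivializes $\pi_0\LL$ on the formal group. Put $\ell=\frac12\sum n_i\lambda_i$ and choose a basis of $\Lambda$. The expansion of $g$ along the zero section is then the Taylor series
\[G_1=e^{2\pi i\ell(z)}G\in R[[t_1,\dots,t_d]].\]
Since $2\ell(m)\equiv b(w,m)\bmod2$, the function $G_2=e^{2\pi i\ell(z)}\Delta^{-d/8}\theta_b$ lies in $\Z[u_1^{\pm1},\dots,u_d^{\pm1}]((q))$. So its Taylor series also lies in $R[[t_1,\dots,t_d]]$. Comparing a nonzero Taylor coefficient in $G_1=cG_2$ shows that $c$ is meromorphic at $q=0$. Thus $c$ is a polynomial in $j$ without zeros, and hence a constant.

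\emph{The constant is $\pm1$.} Let $p$ be a prime. The section $g$ is nonzero over the Tate curve over $\mathbb F_p((q))$. An abelian variety is integral, so the expansion of $g$ at the origin is nonzero. Therefore $G_1\not\equiv0\bmod p$. The lowest $q$-coefficient of $G_2$ is a nonzero Laurent polynomial whose nonzero coefficients are $\pm1$, so $G_2\not\equiv0\bmod p$ as well. Hence $G_1$ and $G_2$ are proportional series in $q,t_1,\dots,t_d$, and the integer coefficients of each have greatest common divisor $1$. It follows that $c=\pm1$.
\end{proof}

\begin{example}
The class $\mathfrak d_{E_8}$ maps to $\pm c_4\Delta^{-1}$. For the odd lattice $D_{12}^+$, the coset $w/2+\Lambda$ has $24$ shortest vectors. They have square $1$ and contribute with equal signs. So the image of $\mathfrak d_{D_{12}^+}$ has weight $-12$ and leading term $\pm24q^{-1}$, and it equals $\pm24\Delta^{-1}$.
\end{example}

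\end{document}
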